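\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\GF{\mathsf{GF}}
\def\Pr{\mathsf{Prob}}
\def\EE{\mathsf{E}}
\def\FF{\mathbb{F}}
\def\R{\mathbf{R}}
\def\X{\mathbf{X}}
\def\vv{\mathbf{v}}
\def\Srx{S_{\mathrm{rx}}}
\def\vtx{\mathbf{v}_{\mathrm{tx}}}
\def\tout{\tau_{\mathrm{out}}}
\def\linsp{\mathsf{span}}

\begin{document}

\title{Approximate Capacity of Every 1-to-$K$ Broadcast Packet Erasure Channel with Channel Output Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the 1-to-$K$ broadcast packet erasure channel (PEC) with channel output feedback. The permutation outer bound is known to be its capacity region for $K\le3$ and for symmetric channels. We determine how close to this bound one can come for arbitrary $K$, erasure statistics, and rates.

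The results are: (i) On every broadcast PEC, linear network codes achieve the outer bound to within a factor $O(\log K)$. (ii) For binary linear codes this factor is optimal up to $(\log\log K)^2$. There are PECs on which the outer bound allows sum rate $1-o(1)$, while every such code has sum rate $O((\log\log K)^2/\log K)$. The gap remains unbounded when any finite field may be used. (iii) On every spatially independent PEC, the capacity region is within a factor $2$ of the outer bound. For links of comparable quality the factor tends to $1$ as the individual sessions become small. (iv) For every $K\ge5$ there is a spatially independent PEC on which no code, linear or not, achieves the outer bound. Result (ii) rests on a new converse that tensors the knowledge of the receivers with an auxiliary family of subspaces.
\end{abstract}

\section{Introduction}

The broadcast packet erasure channel (PEC) models a wireless downlink at the packet level. A source serves $K$ independent sessions, each transmission reaches a random subset of the destinations, and acknowledgements tell the source which subset it was. This channel output feedback (COF) turns overheard packets into side information, so that one coded packet can later serve several destinations.

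Georgiadis and Tassiulas \cite{GT} found the capacity region for $K=2$. Wang \cite{Wang} and, independently, Gatzianas, Georgiadis, and Tassiulas \cite{GGT} extended the degraded-channel argument of \cite{OL} to an outer bound with one inequality for each ordering of the destinations. They achieved it for $K=3$, for symmetric channels, and for spatially independent channels under a fairness restriction on the rates. The experiments of \cite{Wang}, on spatially independent channels with $K\le6$, detected no gap between this bound and the rates of a class of linear codes, the packet evolution (PE) schemes. For independent and identically distributed links, Kannan and Viswanath \cite{KV} showed that the feedback region is within a logarithmic factor of the cut-set bound.

These works leave open whether the outer bound describes, even approximately, what can be achieved on a large channel without symmetry. Time sharing can lose a factor $K$, and the inner bound of \cite{Wang} is an exponentially large linear program with no general guarantee. Our contributions are:

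(i) The capacity region of every broadcast PEC, to within a factor $O(\log K)$.

(ii) A converse showing that no constant factor is possible for linear network codes, and that the worst-case factor for binary linear codes is $(\log K)^{1-o(1)}$.

(iii) The capacity region of every spatially independent PEC, to within a factor $2$.

(iv) A proof that the factor in (iii) cannot be lowered to $1$, so the agreement seen in the experiments of \cite{Wang} does not hold in general.

Section~\ref{sec:setting} gives the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} describes the coding scheme, whose rates are evaluated in Section~\ref{sec:ach}. Section~\ref{sec:conv} proves the converses. Section~\ref{sec:concl} concludes and lists what remains open.

\section{Problem Setting \& Existing Results}\label{sec:setting}

\subsection{The Channel And Its Capacity Region}

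We use the model of \cite{Wang}. Let $K\ge2$ and $[K]=\{1,\dots,K\}$. In slot $t$ the source sends $Y(t)\in\GF(q)$, and the channel draws a reception set $\Srx(t)\subseteq[K]$. These sets are i.i.d.\ over time and independent of the messages. Destination $d_k$ observes $Z_k(t)=Y(t)$ if $k\in\Srx(t)$, and an erasure otherwise. Define
\[
p_{\cup A}=\Pr(\Srx\cap A\ne\emptyset),\quad p_k=p_{\cup\{k\}},\quad \epsilon_k=1-p_k .
\]
We assume $p_k>0$, and write $p_{\min}$ and $p_{\max}$ for the smallest and largest $p_k$. The PEC is \emph{spatially independent} if the events $\{k\in\Srx\}$ are independent.

Destination $d_k$ wants a message $\X_k$ of $nR_k$ packets $X_{k,j}$. All packets are independent and uniform in $\GF(q)$. The input $Y(t)$ depends on the messages and on all earlier outputs, and $d_k$ decodes from its own $n$ outputs. The vector $\R=(R_1,\dots,R_K)$ is \emph{achievable} if the error probabilities can be made arbitrarily small by choosing $n$ and $q$ large. We describe the capacity region through the \emph{delivery time}
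\[
\tau(\R)=\inf\{t>0:\R/t\text{ is achievable}\}.
\]
The capacity region is $\{\R:\tau(\R)\le1\}$. We write $R(A)=\sum_{k\in A}R_k$.

\begin{definition}
Let $\FF$ be a finite field. In an \emph{$\FF$-linear code}, a packet is a vector in $\FF^L$ for some $L$. Each coordinate of $Y(t)$ is an $\FF$-linear function of all the message coordinates. The coefficients may depend on the earlier reception sets and on private randomness, and are known to the destinations.
\end{definition}

The length $L$ is unrestricted, so vector-linear codes are included. A $\GF(2)$-linear code is called \emph{binary linear}. Every $\GF(2^m)$-linear code is binary linear.

\subsection{Existing Results}

For a permutation $\pi$ of $[K]$, let $S^\pi_j=\{\pi(1),\dots,\pi(j)\}$, and put
\begin{equation}\label{eq:out}
\tout(\R)=\max_\pi\sum_{j=1}^K\frac{R_{\pi(j)}}{p_{\cup S_j^\pi}} .
\end{equation}

\begin{theorem}[\cite{Wang,GGT}]\label{thm:known}
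Every broadcast PEC with COF satisfies $\tau\ge\tout$. Equality holds if $K\le3$, or if the law of $\Srx$ is invariant under permutations of $[K]$.
\end{theorem}

We call $\{\R:\tout(\R)\le1\}$ the \emph{outer bound}. An inequality $\tau\le c\,\tout$ says that the capacity region contains the outer bound scaled by $1/c$.

\section{The Main Results}\label{sec:main}

\subsection{Results For General Broadcast PECs}

\begin{proposition}\label{prop:gen}
For every 1-to-$K$ broadcast PEC with COF and every $\R$, we have $\tout(\R)\le\tau(\R)\le c\,\tout(\R)$, where
\[
c=\min\left\{8+16\ln K,\ 2+2\ln\frac1{p_{\min}}\right\}.
\]
The upper bound is achieved by $\FF$-linear codes for every finite field $\FF$.
\end{proposition}

The next two propositions show that linear codes cannot avoid a growing factor.

\begin{proposition}\label{prop:bin}
Let $N\ge2$ be a power of two and $K=N^{3N}$. There is a 1-to-$K$ broadcast PEC with
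\[
\tout\left(\tfrac1K,\dots,\tfrac1K\right)\le1+\frac{1+3N\ln N}{N^2}=1+o(1),
\]
on which every $\R$ achievable by binary linear codes satisfies
\[
\sum_{k=1}^KR_k\le\frac{4(1+3\log_2N)}{N}=O\left(\frac{(\log\log K)^2}{\log K}\right).
\]
\end{proposition}

\begin{proposition}\label{prop:all}
Let $r\ge1$ and $K=2^{4^r}$. There is a 1-to-$K$ broadcast PEC whose outer bound contains the equal-rate point of sum rate $1/18$, and on which linear codes over any finite field achieve equal rates only up to sum rate $272/\log_2\log_2K$.
\end{proposition}

Destinations of rate zero can be added freely. Propositions~\ref{prop:gen} and~\ref{prop:bin} therefore place the worst-case factor for binary linear codes between $\Omega(\log K/(\log\log K)^2)$ and $O(\log K)$, for all large $K$.

\subsection{Results For Spatially Independent PECs}

Without correlation between the links, the loss is bounded uniformly in $K$.

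\begin{proposition}\label{prop:ind}
For every spatially independent 1-to-$K$ broadcast PEC with COF and every $\R$,
\begin{align}
\tau(\R)&\le2\,\tout(\R),\label{eq:two}\\
\tau(\R)&\le\tout(\R)+2\left(\max_k\frac{R_k}{p_k}\right)\ln\frac{p_{\max}}{p_{\min}}.\label{eq:add}
\end{align}
Both bounds are achieved by $\FF$-linear codes for every finite field $\FF$.
\end{proposition}

For example, suppose that all $p_k\ge1/2$ and $R_k\le p_k/100$. If $\R$ lies in the outer bound, then $\R/1.014$ is achievable by \eqref{eq:add}. No fairness condition is needed.

\begin{proposition}\label{prop:five}
For every $K\ge5$ there are a spatially independent 1-to-$K$ broadcast PEC and a vector $\R$ with $\tau(\R)>\tout(\R)$.
\end{proposition}

Proposition~\ref{prop:five} places no restriction on the code.

\section{A Phased Packet Evolution Scheme}\label{sec:scheme}

Our scheme is a variant of the PE schemes of \cite{Wang} and of the algorithm of \cite{GGT}, and the decodability argument below follows theirs. Two features make its running time easy to bound. Every unfinished packet is used exactly once per phase, and the source may choose to record only some of the receptions.

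\subsection{Description Of The Scheme}

Fix a field $\GF(q_0)$ with $q_0>K$. After slot $t$ the source selects a \emph{recorded set} $\hat S(t)\subseteq\Srx(t)$, possibly at random, in such a way that the pairs $(\Srx(t),\hat S(t))$ are i.i.d.

Each packet $X=X_{k,j}$ is either active or finished. It carries a coding vector $\vv(X)$ and a set $S(X)\subseteq[K]\setminus k$. Initially it is active, $\vv(X)$ is its own unit vector, and $S(X)=\emptyset$.

There are phases $u=0,\dots,U-1$. At the start of a phase, each active packet $X$ of session $k$ is placed in the queue $(k,T)$ with $T=S(X)\cup\{k\}$. For each nonempty $T\subseteq[K]$, the following steps are repeated until all queues $(k,T)$, $k\in T$, are empty.
\begin{enumerate}
\item Remove one packet $X_k$ from each nonempty queue $(k,T)$. Call these sessions the participants.
\item Send once the packet with coding vector $\vtx=\sum_kc_k\vv(X_k)$. The coefficients $c_k$ are chosen in the proof of Lemma~\ref{lem:scheme}.
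\item For each participant $k$, set $\vv(X_k)\leftarrow\vtx$. If $k\in\Srx$, then $X_k$ is finished. Otherwise set $S(X_k)\leftarrow S(X_k)\cup\hat S$, and hold $X_k$ for the next phase.
\end{enumerate}
After the last phase, the vector of each remaining active packet is sent on its own until its destination receives it.

\subsection{Properties Of The Scheme}

For $S\subseteq[K]\setminus k$, define
\[
f_{k,u}(S)=\Pr\Big(\bigcup_{t=1}^u\hat S(t)=S,\ k\notin\bigcup_{t=1}^u\Srx(t)\Big).
\]

\begin{lemma}\label{lem:scheme}
For every rule of choosing the recorded sets,
\begin{equation}\label{eq:time}
\tau(\R)\le\sum_{u=0}^\infty\ \sum_{T\ne\emptyset}\ \max_{k\in T}R_kf_{k,u}(T\setminus k).
\end{equation}
The bound is achieved by $\FF$-linear codes for every finite field $\FF$.
\end{lemma}

\begin{IEEEproof}
Let $\Omega_{Z,k}$ be the span of the coding vectors received so far by $d_k$. Let $\Omega_{M,k}$ be the span of the unit vectors of session $k$, and let $\Omega_k=\Omega_{Z,k}+\Omega_{M,k}$. We maintain two invariants, both true initially.

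(a) An active packet $X$ of session $k$ has $\vv(X)\in\Omega_i$ for all $i\in S(X)\cup\{k\}$.

(b) The vectors of the active packets of session $k$, together with $\Omega_{Z,k}$, span $\Omega_k$.

Consider one slot. By (a), every $\vv(X_l)$ being mixed lies in $\Omega_i$ for all $i\in T$, and hence so does $\vtx$. After the slot, $\vtx\in\Omega_i$ for $i\in\hat S$ as well. So (a) is preserved.

Let $k$ be a participant. By (b), every other participant $l$ has $\vv(X_l)=\alpha_{kl}\vv(X_k)$ for some scalar $\alpha_{kl}$, modulo $\Omega_{Z,k}$ and the other active vectors of session $k$. Choose the coefficients so that
\[
c_k+\sum_{l\ne k}\alpha_{kl}c_l\ne0\quad\text{for every participant }k.
\]
This excludes at most $K<q_0$ hyperplanes, so it is possible. Replacing $\vv(X_k)$ by $\vtx$ then preserves the span in (b). If $d_k$ receives the packet, then $\vtx$ enters $\Omega_{Z,k}$ and $X_k$ can be dropped. For a non-participant, a reception adds the same vector to both sides of (b). So (b) is preserved. The final transmissions are slots with one participant.

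When no packet is active, (b) gives $\Omega_{M,k}\subseteq\Omega_{Z,k}$. Thus every destination decodes.

We now count slots. Within a phase, distinct packets of one session use distinct slots, and these slots are determined at the start of the phase. By the law of large numbers and induction on $u$, the queue $(k,T)$ starts phase $u$ with $nR_kf_{k,u}(T\setminus k)+o(n)$ packets, with probability tending to one. The set $T$ occupies as many slots as its longest queue. The final transmissions take $n\sum_kR_k\epsilon_k^U/p_k+o(n)$ slots. Letting $n\to\infty$ and then $U\to\infty$ gives \eqref{eq:time}.

As in \cite[Sec.~VI-A]{Wang}, each packet carries $\vtx$ in a header. For fixed $n$ and $q=q_0^L$, the resulting loss of rate vanishes as $L\to\infty$. The private randomness can be fixed to its best value. Finally, $\GF(q_0)$ can be taken to be an extension of $\FF$.
\end{IEEEproof}

\section{Quantifying The Achievable Rates}\label{sec:ach}

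\subsection{General Broadcast PECs}

We remove the effect of correlation by recording at most one receiver per slot. For nonempty $G\subseteq[K]$, define the cut-set time
\[
\theta(G)=\max_{\emptyset\ne A\subseteq G}R(A)/p_{\cup A}.
\]

\begin{lemma}\label{lem:cut}
Let $P=p_{\cup G}$ and $p=\min_{k\in G}p_k$. The scheme delivers the sessions in $G$ in time at most $2\theta(G)(1+\ln(P/p))$.
\end{lemma}

\begin{IEEEproof}
Set the other rates to zero, and assume $\theta=\theta(G)>0$. The numbers $a_k=R_k/\theta$ satisfy $\sum_{k\in A}a_k\le p_{\cup A}$ for all $A\subseteq G$. This is Hall's condition for assigning the probability mass of each reception set to its members. By the max-flow min-cut theorem, there is a random label $\xi\in(\Srx\cap G)\cup\{0\}$ with $\Pr(\xi=k)=a_k$ for $k\in G$. Take $\hat S=\{\xi\}\setminus\{0\}$.

Consider $u+1$ slots, and let $\Lambda$ be the set of their nonzero labels. Let $\mathcal E_k$ be the event that $d_k$ receives exactly one of these slots and that $k$ is the label of that slot. The slot in question is equally likely to be any of the $u+1$. Taking it to be the last one gives
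\[
\Pr(\Lambda=T,\mathcal E_k)=(u+1)\,a_kf_{k,u}(T\setminus k).
\]
Consequently,
\begin{align*}
\sum_T\max_{k\in T}R_kf_{k,u}(T\setminus k)
&\le\frac{\theta}{u+1}\Pr\Big(\bigcup_{k\in G}\mathcal E_k\Big)\\
&\le\theta\min\Big\{\frac1{u+1},\,P(1-p)^u\Big\}.
\end{align*}
The last step uses $\Pr(\mathcal E_k)=(u+1)a_k\epsilon_k^u$ and $\sum_ka_k\le P$.

The sum of these minima over $u\ge0$ is at most
\[
\int_0^\infty\min\{1/s,\ Pe^{-p(s-1)^+}\}\,ds .
\]
Put $x=P/p\ge1$, and split the integral at $1/P$ and at $(1+\ln x)/p$. The three parts are at most $1$, $\ln x+\ln(1+\ln x)$, and $e^{p-1}$. Their sum is at most $2+2\ln x$. Now apply Lemma~\ref{lem:scheme}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:gen}]
The lower bound is Theorem~\ref{thm:known}. Listing a set $A$ first in \eqref{eq:out} shows that $R(A)/p_{\cup A}\le\tout$. Hence Lemma~\ref{lem:cut} with $G=[K]$ gives the factor $2+2\ln(1/p_{\min})$.

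For the other factor, form the classes
\[
G_i=\{k:K^{-i-1}<p_k\le K^{-i}\},\quad i\ge0,
\]
and serve the nonempty classes one after another. Each has $P/p\le K^2$, so
\[
\tau(\R)\le(2+4\ln K)\sum_i\theta(G_i).
\]

Let $A_i\subseteq G_i$ attain $\theta(G_i)$. Consider a permutation that begins with the sets $A_i$ of even index, in decreasing order of $i$. Every destination listed before $A_i$ has $p_k\le K^{-i-2}$. The probability that any of them receives a packet is thus at most $K^{-i-1}<p_{\cup A_i}$. So each $k\in A_i$ has denominator at most $2p_{\cup A_i}$ in \eqref{eq:out}, and $\sum_{i\text{ even}}\theta(G_i)\le2\tout$. The same holds for odd $i$. Therefore $\sum_i\theta(G_i)\le4\tout$.
\end{IEEEproof}

\subsection{Spatially Independent PECs}

Here we record every reception. Each phase will turn out to be governed by its own permutation, and the following lemma merges these permutations into one.

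Given $\ell_1,\dots,\ell_K>0$, write $\ell_k^\pi=\sum_{i\in S_j^\pi}\ell_i$ when $k=\pi(j)$. For real $u,t\ge0$, define
\[
F(u)=\max_\pi\sum_kR_ke^{-u\ell_k^\pi},\quad
J(t)=\max_\pi\sum_k\frac{R_k}{t+\ell_k^\pi}.
\]
The quantity $J(0)$ is the value of the airplane refueling problem \cite{GS}. The proof below adapts the randomized geometric breakpoints used for minimum latency in \cite{GK}.

\begin{lemma}\label{lem:merge}
$\int_0^\infty F(u)\,du\le2J(0)$.
\end{lemma}

\begin{IEEEproof}
We first show that for every $t>0$, $b\ge1$, and permutation $\sigma$,
\begin{equation}\label{eq:splice}
J(t)-J(bt)\ge\sum_kR_k\Big(\frac1{t+\ell_k^\sigma}-\frac1{bt}\Big)^+.
\end{equation}
The set $A=\{k:t+\ell_k^\sigma\le bt\}$ is a prefix of $\sigma$ of total length at most $(b-1)t$. List $A$ first, in the order $\sigma$. Then list the other indices in the order of a permutation $\pi$ that attains $J(bt)$. Evaluate this new order at offset $t$. For $k\notin A$ the denominator is at most $bt+\ell_k^\pi$, so the term is no smaller than in $J(bt)$. For $k\in A$ the term is $R_k/(t+\ell_k^\sigma)$, while in $J(bt)$ it is at most $R_k/(bt)$. This proves \eqref{eq:splice}.

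Now let $b\ge4$ be random, with
\[
\Pr(b>y)=\tfrac1{16}y^2e^{2-y/2}\quad\text{for }y\ge4.
\]
The function on the right attains its maximum over $y\ge0$, namely $1$, at $y=4$. It is therefore a lower bound on $\Pr(b>y)$ for all $y\ge1$. Thus for $x\ge1$,
\[
\EE\Big(\frac1x-\frac1b\Big)^+=\int_x^\infty\frac{\Pr(b>y)}{y^2}\,dy\ge\frac{e^{2-x/2}}8 .
\]
Also $\EE\ln b=\int_1^\infty\Pr(b>y)\,dy/y=\ln4+3/4$.

Average \eqref{eq:splice} over $b$. Take $x=1+\ell_k^\sigma/t$, and let $\sigma$ attain $F(1/(2t))$. We obtain
\[
J(t)-\EE J(bt)\ge\frac{e^{3/2}}{8t}F\Big(\frac1{2t}\Big).
\]
Integrate both sides against $dt/t$ over $(0,\infty)$. The function $J$ is continuous and decreases to zero, so by Frullani's integral the left side gives $J(0)\,\EE\ln b$. The right side gives $\frac14e^{3/2}\int_0^\infty F(u)\,du$. Finally, $4e^{-3/2}(\ln4+3/4)<1.91$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:ind}]
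Take $\hat S=\Srx$. We bound the right side of \eqref{eq:time}. It is continuous in $(p_1,\dots,p_K)\in(0,1]^K$, as are the claimed bounds, so we may assume all $p_k<1$. Put $\ell_k=-\ln\epsilon_k$ and $F_\pi(u)=\sum_kR_ke^{-u\ell_k^\pi}$. By independence,
\begin{equation}\label{eq:series}
\tout=\max_\pi\sum_k\frac{R_k}{1-e^{-\ell_k^\pi}}=\max_\pi\sum_{u=0}^\infty F_\pi(u).
\end{equation}

Phase $0$ contributes $\sum_kR_k=F(0)$ to \eqref{eq:time}. For $u\ge1$, let $H_u=\bigcup_{t\le u}\Srx(t)$ and $I_k(u)=R_k\epsilon_k^u/(1-\epsilon_k^u)$. Then
\[
R_kf_{k,u}(T\setminus k)=\Pr(H_u=T)\,I_k(u).
\]
So phase $u$ contributes $\EE\max_{k\in H_u}I_k(u)$, where the empty set is given the value zero.

Let $k_\pi$ be the first element of $H_u$ in the order $\pi$. It equals $k$ with probability $(1-\epsilon_k^u)\prod_{i\text{ before }k}\epsilon_i^u$. Hence $\EE I_{k_\pi}(u)=F_\pi(u)$. This is at most $\EE\max_{k\in H_u}I_k(u)$, with equality when $\pi$ sorts the $I_k(u)$ in decreasing order. Phase $u$ therefore contributes exactly $F(u)$, and
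\begin{equation}\label{eq:sumF}
\tau(\R)\le\sum_{u=0}^\infty F(u).
\end{equation}

Let $\pi$ attain $J(0)$. Since $F$ is nonincreasing, Lemma~\ref{lem:merge} gives
\[
\sum_{u=0}^\infty F(u)\le F(0)+2J(0)=2\sum_kR_k\Big(\frac12+\frac1{\ell_k^\pi}\Big).
\]
We have $1/(1-e^{-x})=\frac12+\frac12\coth\frac x2\ge\frac12+\frac1x$. Together with \eqref{eq:series}, this proves \eqref{eq:two}.

For \eqref{eq:add}, let $\pi$ sort the ratios $R_k/p_k$ in decreasing order, and let $\rho$ be the largest ratio. Write $I_k(u)=(R_k/p_k)\gamma_u(\epsilon_k)$, where
\[
\gamma_u(\epsilon)=\frac{\epsilon^u}{1+\epsilon+\dots+\epsilon^{u-1}}
\]
is increasing in $\epsilon$. Comparing each element of $H_u$ with $k_\pi$ gives
\[
F(u)-F_\pi(u)\le\rho\big(\gamma_u(1-p_{\min})-\gamma_u(1-p_{\max})\big).
\]
By the AM--GM inequality,
\[
\gamma_u'(\epsilon)\le\frac{u\epsilon^{u-1}}{1+\dots+\epsilon^{u-1}}\le\epsilon^{(u-1)/2}.
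\]
Hence $\sum_{u\ge1}\gamma_u'(\epsilon)\le1/(1-\sqrt\epsilon)\le2/(1-\epsilon)$. Integrating from $1-p_{\max}$ to $1-p_{\min}$, and using \eqref{eq:series} and \eqref{eq:sumF}, proves \eqref{eq:add}.
\end{IEEEproof}

\section{The Converse Results}\label{sec:conv}

\subsection{An Outer Bound For Linear Codes}

The outer bound \eqref{eq:out} follows a growing chain of sets of destinations. It is weak when every small set of destinations is reached far more often than its size suggests. We replace the chain of sets by a chain of subspaces. The use of a second linear structure to bound a rank is in the spirit of the product inequality for the minrank of a graph and its complement; see \cite{LS}.

\begin{definition}
A \emph{doubling family} over $\FF$ consists of subspaces of a finite-dimensional $\FF$-space $E$. There is a fixed chain $A_k^0\subseteq\dots\subseteq A_k^r$ for each $k\in[K]$, and a random chain $B^0\subseteq\dots\subseteq B^r$ jointly distributed with $\Srx$. They satisfy:

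(D1) If $k\in\Srx$, then $A_k^i\subseteq B^i$ for all $i$.

(D2) For $i\ge1$, $B^i$ is the sum of two random subspaces, each having the distribution of $B^{i-1}$.
\end{definition}

The two subspaces in (D2) need not be independent. We set $A_k^{-1}=\{0\}$.

\begin{lemma}\label{lem:tensor}
Given a doubling family over $\FF$, every $\R$ achievable by $\FF$-linear codes satisfies
\begin{equation}\label{eq:tensor}
\sum_{k=1}^KR_k\sum_{i=0}^r\frac{\dim A_k^i-\dim A_k^{i-1}}{2^i}\le\EE\dim B^0 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Consider a code in which each destination errs with probability at most $\varepsilon$. Let $V=\bigoplus_k\Omega_{M,k}$ be the space of linear forms in the message coordinates, where $\dim\Omega_{M,k}=nLR_k$. Let $\mathcal Y(t)\subseteq V$ be the span of the $L$ forms sent in slot $t$. Attach to each slot a chain $(B^i(t))_i$, drawn jointly with $\Srx(t)$ and independently of the past. Define subspaces of $V\otimes E$ by
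\[
\Phi_t^{j,i}=\sum_k\Omega_{M,k}\otimes A_k^j+\sum_{s\le t}\mathcal Y(s)\otimes B^i(s),
\]
and define the potential
\[
\Delta_t=\sum_{i=0}^r2^{-i}\big(\dim\Phi_t^{i,i}-\dim\Phi_t^{i-1,i}\big).
\]
Note that $\Phi_t^{i-1,i-1}\subseteq\Phi_t^{i-1,i}\subseteq\Phi_t^{i,i}$. In each slot the same subspace is added to the last two of these. So $\Delta_t$ is nonnegative and nonincreasing. The initial value $\Delta_0$ is $nL$ times the left side of \eqref{eq:tensor}.

\emph{The final value.} Let $\Omega_{Z,k}$ be the sum of the spaces $\mathcal Y(s)$ received by $d_k$. Condition on the reception sets and the coefficients, which are independent of the messages. If $\Omega_{M,k}\not\subseteq\Omega_{Z,k}$, then some linear form in $\X_k$ is uniform given the observations of $d_k$. In that case $d_k$ errs with probability at least $1/2$.

Thus, with probability at least $1-2K\varepsilon$, we have $\Omega_{M,k}\subseteq\Omega_{Z,k}$ for all $k$. On this event (D1) gives
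\[
\Omega_{M,k}\otimes A_k^i\subseteq\sum_{s\le n}\mathcal Y(s)\otimes B^i(s)
\]
for all $k$ and $i$, so $\Delta_n=0$. Hence $\EE\Delta_n\le2K\varepsilon\Delta_0$.

\emph{The drift.} Condition on the first $t-1$ slots and on $\mathcal Y(t)$. For a fixed subspace $\Phi\subseteq V\otimes E$, let
\[
\psi_i(\Phi)=\EE\dim\big(\Phi+\mathcal Y(t)\otimes B^i(t)\big)-\dim\Phi\ \ge0.
\]
Enlarging $\Phi$ cannot increase $\psi_i(\Phi)$. Dimension modulo $\Phi$ is subadditive, so (D2) gives $\psi_i(\Phi)\le2\psi_{i-1}(\Phi)$. Omitting the time index $t-1$, we get for $i\ge1$
\[
2^{-i}\psi_i(\Phi^{i-1,i})\le2^{-(i-1)}\psi_{i-1}(\Phi^{i-1,i-1}).
\]
The conditional expectation of $\Delta_{t-1}-\Delta_t$ therefore telescopes:
\begin{align*}
&\sum_{i=0}^r2^{-i}\big(\psi_i(\Phi^{i-1,i})-\psi_i(\Phi^{i,i})\big)\\
&\qquad\le\psi_0(\Phi^{-1,0})\le L\,\EE\dim B^0 .
\end{align*}
Summing over $t$ gives $(1-2K\varepsilon)\Delta_0\le nL\,\EE\dim B^0$. Let $\varepsilon\to0$.
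\end{IEEEproof}

We now need channels that have a long doubling family with small $B^0$, and for which $\tout$ is nevertheless small. To bound $\tout$ we use a second-moment estimate. Suppose that, given the state of the channel, $k'$ and $k''$ are i.i.d.\ elements of $\Srx$. Applying the Cauchy--Schwarz inequality to $\Pr(k'\in A\mid\text{state})$ gives
\begin{equation}\label{eq:cs}
\Pr(\Srx\cap A\ne\emptyset)\ge\frac{\Pr(k'\in A)^2}{\Pr(k'\in A,\ k''\in A)}.
\end{equation}

\subsection{A Nearly Logarithmic Gap For Binary Linear Codes}

The channel below is the point--line incidence structure of a Wenger graph \cite{Wenger}. Its doubling family comes from polynomials that have low degree along the relevant lines, as in lifted codes \cite{GKS}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:bin}]
Let $Q=N^3=2^m$. Identify the destinations with the $K=Q^N$ points of $\GF(Q)^N$. For $a\in\GF(Q)$, let $v_a=(1,a,\dots,a^{N-1})$. In each slot the channel draws a point $z$ and an element $a$ independently and uniformly. The reception set is the line
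\[
\Srx=\{z+sv_a:s\in\GF(Q)\}.
\]

\emph{Step 1: The outer bound.} Let $A$ be a set of $\mu K$ points, and let $k',k''$ be independent uniform points of the line. Then $k'$ is uniform and $k''=k'+sv_a$, with $k',s,a$ independent and $s$ uniform.

The eigenvalue of this random step at the additive character indexed by $\xi\ne0$ is $\Pr(\xi\cdot v_a=0)$. This is at most $N/Q$, because $\xi\cdot v_a$ is a nonzero polynomial in $a$ of degree less than $N$. By Parseval's identity, $\Pr(k',k''\in A)\le\mu^2+\mu N/Q$. So \eqref{eq:cs} gives $1/p_{\cup A}\le1+N/(Q\mu)$. Summing over $\mu=j/K$ in \eqref{eq:out},
\[
\tout\left(\tfrac1K,\dots,\tfrac1K\right)\le1+\frac NQ(1+\ln K),
\]
which is the stated bound.

\emph{Step 2: A large space of polynomials.} The polynomials over $\GF(Q)$ in $N$ variables with total degree at most $N$ form a space of dimension $M=\binom{2N}N$. Let $\mathcal P$ be the subspace of those $g$ for which, for every $a$, the polynomial $g(x+sv_a)$ has degree at most $m$ in $s$. The space $\mathcal P$ is invariant under translations of $x$.

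Fix $a$, and choose linear coordinates $y_1,\dots,y_N$ in which $v_a$ is the first unit vector. The condition for $a$ says that $g$ has no monomial divisible by $y_1^{m+1}$. If $m\ge N$ there is no such monomial. Otherwise their number is
\[
\binom{2N-m-1}{N}=M\prod_{j=0}^{m}\frac{N-j}{2N-j}\le\frac{M}{2^{m+1}}.
\]
There are $2^m$ values of $a$, so $\dim\mathcal P\ge M/2$.

\emph{Step 3: Many independent evaluations.} Put $r=N/2$. Exactly $\binom Nj^2$ monomials of degree at most $N$ involve exactly $j$ variables. By symmetry, $\sum_{j<r}\binom Nj^2<M/2$. So some $g\in\mathcal P$ has a monomial involving at least $r$ variables. Call $r$ of these variables $x_1,\dots,x_r$.

Let $\tilde g$ be the sum of the terms of $g$ that are divisible by $x_1\cdots x_r$. It is a nonzero polynomial of degree less than $Q$, so $\tilde g(w)\ne0$ at some point $w$. Necessarily $w_1,\dots,w_r\ne0$. Let $h_i$ be $w_i$ times the unit vector of the variable $x_i$. Let $H_i$ be the $\GF(2)$-span of $h_1,\dots,h_i$, so that $|H_i|=2^i$.

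In characteristic two, adding $h_i$ to $w$ sets the coordinate $x_i$ to zero. A monomial that misses one of $x_1,\dots,x_r$ sums to zero over $w+H_r$. Any other monomial vanishes on $w+H_r$ except possibly at $w$. Therefore
\[
\sum_{h\in H_r}g(w+h)=\tilde g(w)\ne0 .
\]

The restrictions of the members of $\mathcal P$ to $H_r$ form a translation-invariant space of functions on $H_r$. This space contains $\phi(h)=g(w+h)$. It therefore contains the following linear combination of translates of $\phi$:
\[
y\mapsto\sum_{h\in H_r}\phi(h)\phi(h+y).
\]
For $y\ne0$ the terms cancel in pairs. For $y=0$ the sum is $(\sum_h\phi(h))^2\ne0$. So the space contains the indicator of $0$, and by translation it contains all functions on $H_r$.

Let $\mathrm{ev}_y\in\mathcal P^*$ denote evaluation at $y$. By translation invariance, for every point $k$ the forms $\mathrm{ev}_y$ with $y\in k+H_r$ are linearly independent.

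\emph{Step 4: The doubling family.} In $E=\mathcal P^*$, define
\begin{align*}
A_k^i&=\linsp\{\mathrm{ev}_y:y\in k+H_i\},\\
B^i&=\linsp\{\mathrm{ev}_y:y\in\Srx+H_i\}.
\end{align*}
Property (D1) is immediate. Property (D2) holds because $H_i=H_{i-1}\cup(h_i+H_{i-1})$, and $\Srx+h_i$ has the same distribution as $\Srx$.

By Step 3, $\dim A_k^i=2^i$. Every member of $\mathcal P$ restricts to a polynomial of degree at most $m$ on the line $\Srx$, so $\dim B^0\le m+1$. Regarding all these spaces as $\GF(2)$-spaces multiplies both sides of \eqref{eq:tensor} by $m$. Lemma~\ref{lem:tensor} with $\FF=\GF(2)$ thus gives
\[
\Big(1+\frac N4\Big)\sum_kR_k\le m+1 .
\]
The claim follows from $m=3\log_2N$ and $\log_2K=mN$.
\end{IEEEproof}

\subsection{An Unbounded Gap Over All Fields}

We use the following consequence of Bonami's hypercontractive inequality \cite[Ch.~9]{OD}. Let $x$ and $y$ be uniform binary strings whose coordinate pairs are i.i.d.\ with correlation $\varrho$, where $|\varrho|\le1/2$. If $A$ has density $\mu$, then
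\begin{equation}\label{eq:bonami}
\Pr(x,y\in A)\le\sum_I2^{-|I|}\widehat{1_A}(I)^2\le\|1_A\|_{3/2}^2=\mu^{4/3}.
\end{equation}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:all}]
Let $D=2^r$, and identify the destinations with the $D\times D$ binary matrices. In each slot the channel draws a positive even integer $\kappa$ with
\[
\Pr(\kappa>2i)=e^{-i/16}\quad\text{for integers }i\ge0 .
\]
Then $\EE\kappa\le34$, and $\Pr(\kappa\ge s)\ge e^{-s/32}$ for all real $s\ge0$. The channel next draws a uniformly random coloring $\sigma:[D]^2\to[\kappa]$. A matrix belongs to $\Srx$ if, within each row, entries of the same color are equal.

\emph{Step 1: The outer bound.} Let $A$ be a set of matrices of density $\mu>0$. Condition on a value $\kappa\ge\frac{16}3\ln(1/\mu)$. Such values have total probability at least $\mu^{1/6}$.

Draw $c',c''$ independently and uniformly from the words of weight $\kappa/2$ in $\{0,1\}^\kappa$. The matrices $k'=c'\circ\sigma$ and $k''=c''\circ\sigma$ lie in $\Srx$. Given $c'$ and $c''$, each matrix is uniform. Their pairs of entries are i.i.d.\ with correlation $\varrho=4\omega/\kappa-1$, where $\omega$ counts the common ones of $c'$ and $c''$.

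The count $\omega$ is hypergeometric, with $\kappa/2$ draws and mean $\kappa/4$. Hoeffding's inequality for sampling without replacement \cite{Hoef} gives
\[
\Pr(|\varrho|>\tfrac12)=\Pr\big(|\omega-\tfrac\kappa4|>\tfrac\kappa8\big)\le2e^{-\kappa/16}\le2\mu^{1/3}.
\]
When $|\varrho|>1/2$ we bound the probability of $\{k',k''\in A\}$ by $\mu$. Otherwise we use \eqref{eq:bonami}. In total this probability is at most $3\mu^{4/3}$. Applying \eqref{eq:cs} for each such $\kappa$ gives $p_{\cup A}\ge\mu^{5/6}/3$. Therefore
\[
\tout\left(\tfrac1K,\dots,\tfrac1K\right)\le\int_0^13\mu^{-5/6}\,d\mu=18 .
\]

\emph{Step 2: The doubling family.} Let $\FF$ be any finite field, and let $E=\FF^D$. Let $A_k^i$ be the span of the first $2^i$ rows of the matrix $k$. Define
\[
E_j=\{c\circ\sigma(j,\cdot):c\in\FF^\kappa\},\quad B^i=E_1+\dots+E_{2^i}.
\]
If $k\in\Srx$, then row $j$ of $k$ lies in $E_j$. This gives (D1). The spaces $E_j$ are exchangeable, which gives (D2). Also $\EE\dim B^0\le\EE\kappa\le34$.

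A subspace of $\FF^D$ of dimension $d$ projects injectively onto some $d$ coordinates, so it contains at most $2^d$ binary vectors. Hence each row of a uniform matrix lies outside the span of the earlier rows with probability at least $1/2$. For $i\ge1$, the average of $\dim A_k^i-\dim A_k^{i-1}$ over $k$ is thus at least $2^{i-2}$. For equal rates, \eqref{eq:tensor} gives $\frac r4\sum_kR_k\le34$. Finally, $r=\frac12\log_2\log_2K$.
\end{IEEEproof}

\subsection{A Strict Gap For Spatially Independent PECs}

In the next lemma, condition \eqref{eq:chain} is the familiar step behind Theorem~\ref{thm:known}. Condition \eqref{eq:sub} links different permutations to each other.

\begin{lemma}\label{lem:eta}
For every $t>\tau(\R)$ there is a function $\eta:2^{[K]}\to[0,t]$ such that
\begin{align}
&\eta(A)-\eta(A\cup\{k\})\ge R_k/p_{\cup(A\cup\{k\})}\quad(k\notin A),\label{eq:chain}\\
&A\mapsto p_{\cup A}\,\eta(A)\ \text{ is submodular}.\label{eq:sub}
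\end{align}
\end{lemma}

\begin{IEEEproof}
By scaling, assume that $\R$ is achievable and $t=1$. Consider a code of length $n$, and measure entropy to the base $q$. Let $\mathcal S^s$ denote the first $s$ reception sets, and let $Z_B^s$ denote the first $s$ outputs of the destinations in $B$. Put
\[
h(A,B)=\frac1n\sum_{s=1}^nH\big(Y(s)\mid\X_A,Z_B^{s-1},\mathcal S^{s-1}\big).
\]
The reception sets from slot $s$ onward are independent of the messages and of $\mathcal S^{s-1}$. The chain rule therefore gives
\[
H(Z_B^n\mid\X_A,\mathcal S^n)=n\,p_{\cup B}\,h(A,B).
\]

Set $\eta(A)=h(A,A)\in[0,1]$. Let $k\notin A$ and $B=A\cup\{k\}$. By Fano's inequality, with a term $o(1)$ that vanishes with the error probability,
\begin{align*}
R_k-o(1)&\le\tfrac1nI(\X_k;Z_B^n\mid\X_A,\mathcal S^n)\\
&=p_{\cup B}\big(h(A,B)-h(B,B)\big)\\
&\le p_{\cup B}\big(\eta(A)-\eta(B)\big).
\end{align*}
Moreover, $\frac1nH(\X_A,Z_A^n\mid\mathcal S^n)=R(A)+p_{\cup A}\eta(A)$. The left side is submodular in $A$, and $R(A)$ is additive. This gives \eqref{eq:sub}. Let the error probability tend to zero, and take a limit point of the functions $\eta$.
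\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:five}]
For small $\delta>0$, take independent erasures with
\begin{align*}
(\epsilon_1,\dots,\epsilon_5)&=\Big(\frac1{2(1-\delta)},\ \frac12,\ \frac14,\ 1-\delta,\ 1-\delta\Big),\\
(R_1,\dots,R_5)&=(30,\ 2,\ 7,\ 90\delta^2,\ 90\delta^2).
\end{align*}
Any further destinations have rate zero. They can be listed last in \eqref{eq:out}, and they play no role below.

Let $a_i=\epsilon_1(1-\delta)^i$. This is the probability that a packet is missed by $d_1$ and by $i$ given members of $\{d_4,d_5\}$. We have
\[
a_0=\tfrac12+\tfrac\delta2+O(\delta^2),\quad a_1=\tfrac12,\quad a_2=\tfrac12-\tfrac\delta2 .
\]
Suppose that $d_2$ and $d_3$ directly follow a prefix that misses a packet with probability $a$. In their better order they contribute
\[
\Psi(a)=\max\Big\{\frac2{1-\frac a2}+\frac7{1-\frac a8},\ \frac7{1-\frac a4}+\frac2{1-\frac a8}\Big\}
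\]
to \eqref{eq:out}. Both expressions equal $152/15$ at $a=1/2$. Their derivatives there are $s_+=624/225$ and $s_-=s_+-64/315$. So $\Psi$ has a convex corner at $1/2$, with right derivative $s_+$ and left derivative $s_-$. Put $c=60+152/15$.

\emph{Step 1: An upper bound on $\tout$.} If $d_2$ or $d_3$ precedes $d_1$, the sum in \eqref{eq:out} is at most $40+4+28/3+O(\delta)<c$. Otherwise, let $i$ be the number of members of $\{d_4,d_5\}$ that precede $d_1$. The sum is then at most
\[
\frac{30}{1-a_i}+\Psi(a_i)+90\delta\sum_{j=1}^i\frac1j+O(\delta^2).
\]
For $i=0,1,2$ this equals $c+\beta_i\delta+O(\delta^2)$, where
\[
\beta_0=60+s_+/2,\quad \beta_1=90,\quad \beta_2=75-s_-/2 .
\]
Hence $\tout(\R)\le c+90\delta+O(\delta^2)$.

\emph{Step 2: A lower bound on $\tau$.} Let $t>\tau(\R)$, and take $\eta$ from Lemma~\ref{lem:eta}. By \eqref{eq:chain},
\[
t\ge\eta(\emptyset)\ge90\delta+60+\eta(\{1,j\})\quad\text{for }j=4,5 .
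\]
Also by \eqref{eq:chain}, $\eta(\{1\})\ge\Psi(a_0)$ and $\eta(\{1,4,5\})\ge\Psi(a_2)$. Apply \eqref{eq:sub} to the sets $\{1,4\}$ and $\{1,5\}$:
\begin{align*}
\frac{\eta(\{1,4\})+\eta(\{1,5\})}2
&\ge\sum_{i\in\{0,2\}}(1-a_i)\Psi(a_i)\\
&=\frac{152}{15}+\frac{s_+-s_-}4\,\delta+O(\delta^2).
\end{align*}
Therefore $\tau(\R)\ge c+90\delta+\frac{16}{315}\delta-O(\delta^2)$. This exceeds $\tout(\R)$ for all sufficiently small $\delta$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have characterized the feedback capacity region of every broadcast PEC to within a factor $O(\log K)$, and that of every spatially independent PEC to within a factor $2$. One phased PE scheme achieves both bounds. Under spatial correlation, its worst-case factor is optimal among binary linear codes up to $(\log\log K)^2$. The inner bound of \cite{Wang} is achieved by binary linear codes, so Proposition~\ref{prop:bin} also shows that the two bounds of that paper can differ by a factor $(\log K)^{1-o(1)}$.

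Several questions remain. Propositions~\ref{prop:bin} and~\ref{prop:all} concern linear codes only. They show that either the outer bound is loose by an unbounded factor, or nonlinear codes beat all linear codes by an unbounded factor, and we do not know which of these holds. For spatially independent PECs, the best universal factor is larger than $1$ and at most $2$. We have not determined it, nor the exact region.

\end{document}
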